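\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bN}{\mathbb{N}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\scA}{\mathcal{A}}
\newcommand{\scE}{\mathcal{E}}
\newcommand{\scF}{\mathcal{F}}
\newcommand{\scG}{\mathcal{G}}
\newcommand{\scM}{\mathcal{M}}
\newcommand{\scO}{\mathcal{O}}
\newcommand{\codim}{\operatorname{codim}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}

\title{Periodicity and shift theorems for arbitrary multiarrangements}
\author{Claude}
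\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We study an arbitrary complex hyperplane arrangement along a ray $m+ka$ of
multiplicities by means of Schlesinger transformations. We prove that freeness
is periodic in $k$ outside a set of density zero. We then determine
combinatorially all positive directions $a$ along which the graded Betti numbers
of the derivation modules are periodic, in the same sense, up to a shift of
degrees. Along these directions the characteristic polynomial obeys the shift
rule that Abe and Yoshinaga predicted for Coxeter arrangements.
\end{abstract}

\section{Introduction}
\label{sec:intro}

Let $V$ be a complex vector space of dimension $\ell\geq2$, let $S=S(V^*)$, and
let $\scA$ be a finite set of linear hyperplanes $H=\ker\alpha_H$ in $V$. We
write $L(\scA)$ for the intersection lattice, $L_2$ for the set of flats of
codimension two, and $\scA_X=\{H\in\scA\mid H\supset X\}$. A
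\textit{multiplicity} is a map $m:\scA\to\bN=\{0,1,2,\ldots\}$. Put
$|m|=\sum_Hm(H)$ and $m_X=\sum_{H\supset X}m(H)$. With $\iota$ denoting
contraction, the modules
$$
D^p(\scA,m)=\{\theta\in S\otimes\textstyle\bigwedge^pV\mid
\alpha_H^{m(H)}\mbox{ divides }\iota_{\alpha_H}\theta\mbox{ for all }H\in\scA\}
$$
are graded by polynomial degree. The multiarrangement $(\scA,m)$ is
\textit{free} if $D(\scA,m)=D^1(\scA,m)$ is a free module, and the degrees of a
homogeneous basis are then its \textit{exponents} (\cite{zie}). The Hilbert
series of the $D^p(\scA,m)$ determine the characteristic polynomial
$\chi((\scA,m),t)$ of \cite{atw}.

A basic problem is to understand how these objects depend on $m$. For a Coxeter
arrangement with Coxeter number $h$, Terao \cite{ter} proved that constant
multiplicities are free and that adding $2$ raises every exponent by $h$.
Extending \cite{yos}, Abe and Yoshinaga \cite{ay} proved
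\begin{equation}\label{eq:ay}
\chi((\scA,m+2k+2),t)=\chi((\scA,m+2k),t-h)
\end{equation}
when the values of $m$ differ by at most one. They conjectured (\ref{eq:ay}) for
every $m$ and all large $k$. Further multiplicities were treated in
\cite{abe-gen,atwk}, and complex reflection groups in \cite{hmrs,aefy}. All of
these works depend on invariant theory.

We show that periodicity in the multiplicity needs no group. Throughout,
\textit{almost all} $k$ means all $k\in\bN$ outside a set of density zero.

\begin{theorem}\label{thm:free}
Let $\scA$ be any arrangement and let $m,a$ be any multiplicities. There is an
integer $N\geq1$ such that each residue class $P$ modulo $N$ has one of the
following properties.
\begin{itemize}
\item[(1)] For almost all $k\in P$, $(\scA,m+ka)$ is free, and its exponents are
given by fixed affine-linear functions of $k$.
\item[(2)] For almost all $k\in P$, $(\scA,m+ka)$ is not free.
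\end{itemize}
\end{theorem}

Next we find the directions $a$ that behave like the constant $2$ on a Coxeter
arrangement. From now on put $h=|a|/\ell$, which in that case is the Coxeter
number. For $X\in L_2$ put
$$
q_X(a)=\mu(a_X-\mu),\quad\mbox{where }
\mu=\max\bigl(a_X/2,\ \max_{H\supset X}a(H)\bigr).
$$

\begin{definition}
A multiplicity $a$ is \textit{semistable} if $a_X\leq h\codim X$ for all
$X\in L(\scA)$. It is \textit{critical} if moreover
$\sum_{X\in L_2}q_X(a)=\binom{\ell}{2}h^2$.
\end{definition}

Both conditions involve only the intersection lattice. Suppose that
$2a(H)\leq a_X$ for $H\supset X\in L_2$ whenever $|\scA_X|\geq3$. Then the
second condition is the case of equality in the Miyaoka--Yau inequality of
de Borbon and Panov \cite{bp}.

\begin{theorem}\label{thm:shift}
Let $\scA$ be any arrangement and let $a:\scA\to\bZ_{>0}$. The following
conditions are equivalent.
\begin{itemize}
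\item[(1)] $a$ is critical.
\item[(2)] $(\scA,ka)$ is free with equal exponents for infinitely many $k$.
\item[(3)] There is $N\geq1$ such that, for every multiplicity $m$, every $p$
and every residue class $P$ modulo $N$, the graded Betti numbers of
$D^p(\scA,m+ka)(pkh)$ are the same for almost all $k\in P$.
\item[(4)] $a$ is semistable, and there is $N\geq1$ such that every
multiplicity $m$ satisfies, for almost all $k$,
$$
\chi((\scA,m+(k+N)a),t)=\chi((\scA,m+ka),t-Nh).
$$
\end{itemize}
\end{theorem}

Here $M(c)$ is $M$ with its degrees lowered by the rational number $c$. The
theorem covers arrangements without any symmetry. For instance, every semistable
multiplicity on any set of lines in $\bC^2$ is critical. Neither theorem holds
with $N=1$ in general (Example \ref{ex:period}).

We have not proved that the exceptional sets of density zero are finite in
general. We do prove this for invariant directions on all irreducible complex
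reflection arrangements (Theorem \ref{thm:refl}). The conjecture (\ref{eq:ay})
is a special case.

The method is dynamical. On a line, the derivation module becomes a vector
bundle with a logarithmic connection. Lowering a multiplicity is then a
Schlesinger transformation in the sense of \cite{jm}, an algebraic operation on
connections. A ray of multiplicities is therefore an orbit in a Noetherian
space. To this orbit we adapt the density argument that Bell, Ghioca and Tucker
\cite{bgt} used for the dynamical Mordell--Lang problem. Along a critical
direction the orbit returns to trivial bundles, and these returns replace the
primitive derivation used in \cite{ay}. The resulting connections are of
Knizhnik--Zamolodchikov type, as are the Dunkl connections of \cite{chl}.

In \S\ref{sec:line} we set up the space of connections. In \S\ref{sec:main} we
prove a recurrence theorem and deduce Theorem \ref{thm:free}. Conditions
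(1)--(3) of Theorem \ref{thm:shift} are treated in \S\ref{sec:concl}.
Condition (4), reflection groups and examples occupy \S\ref{sec:char}.

\section{An interpretation of the shift}
\label{sec:line}

Fix a vector space $U$ of dimension $r\geq1$, nonzero linear forms
$\beta_1,\ldots,\beta_n$ on $U$, which may be proportional, and distinct points
$z_1,\ldots,z_n\in\bC\subset\bP^1$. For $m\in\bN^n$ let
$\scE[m]\subset U\otimes\scO_{\bP^1}$ be the sheaf of sections $s$ such that
$\beta_i(s)$ vanishes to order at least $m_i$ at $z_i$, for all $i$. Write
$$
\scE[m]\cong\bigoplus_{j=1}^r\scO(-e_j(m)),\qquad e_1(m)\leq\cdots\leq e_r(m).
$$
Then $\sum_je_j(m)=|m|$. For a subspace $Y\subset U$, let $m^Y$ be the sum of
the $m_i$ with $\beta_i|_Y\neq0$. The subbundle $\scE[m]\cap(Y\otimes\scO)$ has
degree $-m^Y$. In this setting put $h=|a|/r$, and call $a\in\bN^n$ semistable if
$a^Y\geq h\dim Y$ for all $Y$. When $U=V$ and the $\beta_i$ are the $\alpha_H$,
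this agrees with the definition in \S\ref{sec:intro}.

The next lemma uses the classical gap argument for logarithmic connections. For
its use on multiarrangements of rank two, see \cite{abe-ch}.

\begin{lemma}\label{lem:bounded}
If $a$ is semistable, then $f_j=e_j(m+ka)-kh$ is bounded independently of $k$.
\end{lemma}

\begin{proof}
Put $\scE=\scE[m+ka]$. Let $j$ be the first index with $f_{j+1}-f_j>n$, or $j=r$
if there is none. Let $\scF$ be the sum of the first $j$ summands.
Differentiation maps $\scE$ to $\scE\otimes\Omega^1(\sum z_i)\cong\scE(n-2)$.
The induced map $\scF\to(\scE/\scF)(n-2)$ is $\scO$-linear, and is zero for
degree reasons. So the generic fiber of $\scF$ is a subspace of $U\otimes\bC(z)$
stable under $d/dz$. Its reduced echelon basis is then constant, whence
$\scF=\scE\cap(Y\otimes\scO)$ with $\dim Y=j$. Thus
$$
f_1+\cdots+f_j=m^Y+k(a^Y-hj)\geq0 .
$$
It follows that $f_j\geq0$ and $f_1\geq-rn$. Since $\sum_if_i=|m|$, all $f_i$
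are bounded.
\end{proof}

By a \textit{connection} we mean a vector bundle $\scE$ of rank $r$ on $\bP^1$
with a connection $\nabla:\scE\to\scE\otimes\Omega^1(z_1+\cdots+z_n+\infty)$.
Its residue at $z_i$ is the endomorphism of the fiber induced by
$(z-z_i)\nabla_{d/dz}$. A \textit{family} is a vector bundle on $\bP^1\times T$
with such a connection relative to $T$, where $T$ is a reduced scheme of finite
type over $\bC$.

\begin{definition}
Let $\scM$ be the set of isomorphism classes of connections. A subset of $\scM$
is \textit{closed} if its preimage in the base of every family is Zariski
closed. A finite Boolean combination of closed sets is \textit{constructible}.
\end{definition}

Let $\scM_i\subset\scM$ be the locally closed set on which the residue at $z_i$
has rank one. For $\scE\in\scM_i$, let $\sigma_i\scE\supset\scE$ be the sheaf of
sections having at most a simple pole at $z_i$, with polar part in the image of
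the residue. It is stable under $(z-z_i)\nabla_{d/dz}$ near $z_i$, so it is
again a connection. This defines the Schlesinger transformation
$\sigma_i:\scM_i\to\scM$.

Give $\scE[m]$ the connection $d$. Near $z_i$ it is spanned by $\ker\beta_i$ and
$(z-z_i)^{m_i}v$, where $\beta_i(v)=1$. If $m_i\geq1$, the last section spans
the image of the residue. Hence
\begin{equation}\label{eq:sch}
\sigma_i\,\scE[m]=\scE[m_1,\ldots,m_i-1,\ldots,m_n]\qquad(m_i\geq1).
\end{equation}

\begin{lemma}\label{lem:top}
\begin{itemize}
\item[(1)] The functions $h^0(\scE(j))$ are upper semicontinuous on $\scM$. The
connections with trivial underlying bundle form an open set $\scM^0$.
\item[(2)] A subspace of $\scM$ whose underlying bundles fall into finitely many
isomorphism classes is Noetherian.
\item[(3)] The maps $\sigma_i$ and the twists $\scE\mapsto\scE(c\infty)$,
$c\in\bZ$, are continuous.
\item[(4)] Let $C$ be a constructible set of tuples $(B_1,\ldots,B_n)$ of
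$r\times r$ matrices, stable under simultaneous conjugation. Then the
connections $(\scO^r,d+\sum B_i\frac{dz}{z-z_i})$ with $(B_i)\in C$ form a
constructible subset of $\scM$.
\end{itemize}
\end{lemma}

\begin{proof}
(1) is the semicontinuity theorem, since a bundle is trivial exactly when it has
degree zero and $h^0(\scE(-1))=0$. The connections on a fixed bundle form an
affine space of finite dimension, if there are any. This space maps continuously
to $\scM$, which gives (2).

Let $\scM'=F\cap G$ with $F$ closed and $G$ open. Suppose $Z\subset\scM'$ has
closed preimage for every family with values in $\scM'$. Then
$Z\cup(F\setminus G)$ is closed in $\scM$, so $Z$ is closed in $\scM'$. We may
therefore test closedness in $\scM_i$ and $\scM^0$ on families with values in
these sets.

In a family with values in $\scM_i$ the residue has constant rank over a reduced
base, so its image is a line subbundle. Thus $\sigma_i$ takes families to
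families, and so do the twists. This proves (3). A family with values in
$\scM^0$ has trivial underlying bundle locally on $T$, and its residue matrices
are then regular functions on $T$. This proves (4) when $C$ is closed. The
general case follows by Noetherian induction, because $\overline C$ and
$\overline C\setminus C$ are again stable under conjugation.
\end{proof}

\section{Main results}
\label{sec:main}

A residue class means a set $j+N\bN$ with $0\leq j<N$. The first step of the
next proof is the argument of \cite{bgt}, run backwards along the orbit.

\begin{lemma}\label{lem:rec}
Suppose $\bN$ carries a Noetherian topology for which the map
$\bN_{\geq1}\to\bN$, $k\mapsto k-1$, is continuous. Then there is $N\geq1$ such
that, for every residue class $P$ modulo $N$, each closed set either contains
$P$ or meets $P$ in a set of density zero.
\end{lemma}

\begin{proof}
We first show that a closed set $Z$ of positive upper density contains a residue
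class. We may assume that $Z$ is minimal among such closed sets. The translates
$Z+j$ cannot all have pairwise intersections of density zero, since a union of
finitely many of them would then have upper density greater than one. So for
some $j\geq1$ the set $Z'=\{k\in Z\mid k\geq j,\ k-j\in Z\}$ has positive upper
density. By minimality $Z'$ is dense in $Z$, and by continuity it is closed in
$\bN_{\geq j}$. Hence $Z'=Z\cap\bN_{\geq j}$. The infinite set $Z$ is thus stable
under subtracting $j$, and it contains a residue class modulo $j$.

Now choose a residue class $P_0$, say modulo $N$, whose closure is minimal among
the closures of all residue classes. Suppose $Z$ is closed and $Z\cap P_0$ has
positive upper density. Then $\overline{Z\cap P_0}$ contains a residue class, so
it equals $\overline{P_0}$. Therefore $Z\supset P_0$.

Finally let $P$ be any class modulo $N$, and let a closed set $Z$ meet $P$ in
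positive upper density. Choose $i\geq0$ with $P+i\subset P_0$. The set $Z+i$ is
closed in $\bN_{\geq i}$, and its closure contains $P_0$ by the previous
paragraph. Hence $Z+i\supset P+i$, that is, $Z\supset P$.
\end{proof}

\begin{theorem}\label{thm:rec}
In the setting of \S\ref{sec:line}, let $a$ be semistable and put
$$
\scE_k=\scE[m+ka](\lfloor kh\rfloor\infty)\in\scM .
$$
There is $N\geq1$, divisible by $r$, such that every residue class $P$ modulo
$N$ has the following properties.
\begin{itemize}
\item[(1)] For each constructible set $C\subset\scM$, either $C$ or its
complement contains $\scE_k$ for almost all $k\in P$.
\item[(2)] An open set containing $\scE_k$ for one $k\in P$ contains $\scE_k$
for almost all $k\in P$.
\end{itemize}
The same holds for every multiple of $N$.
\end{theorem}

\begin{proof}
Give $\bN$ the topology induced by $k\mapsto(\scE_k,k)\in\scM\times\bZ/r\bZ$,
the second factor being discrete. It is Noetherian by Lemmas \ref{lem:bounded}
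and \ref{lem:top} (2). By (\ref{eq:sch}), $\scE_{k-1}$ is obtained from $\scE_k$
by applying each $\sigma_i$ exactly $a_i$ times and then twisting at $\infty$.
The twist depends only on $k$ modulo $r$. So $k\mapsto k-1$ is continuous by
Lemma \ref{lem:top} (3). Both assertions follow from Lemma \ref{lem:rec}, whose
conclusion passes to multiples of $N$.
\end{proof}

\begin{proposition}\label{prop:split}
For arbitrary $a\in\bN^n$ there are rational numbers
$\lambda_1\leq\cdots\leq\lambda_r$, with sum $|a|$ and
$\lambda_1=\min_{Y\neq0}a^Y/\dim Y$, having the following property. For every
$m$, the function $e_j(m+ka)-k\lambda_j$ is bounded, and agrees with a periodic
function for almost all $k$.
\end{proposition}

\begin{proof}
If $a$ is semistable, take all $\lambda_j=h$ and use Lemma \ref{lem:bounded} and
Theorem \ref{thm:rec} (1). Otherwise we use induction on $r$. Choose $Y$ of
largest dimension among the nonzero subspaces minimizing $a^Y/\dim Y$. Let
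$\lambda_1$ be the minimum, and note that $Y\neq U$.

The subbundle $\scF=\scE[m+ka]\cap(Y\otimes\scO)$ is the bundle attached to $Y$
and the nonzero forms $\beta_i|_Y$. For these data $a$ is semistable. The
quotient $\scG$ is the bundle attached to $U/Y$ and the forms vanishing on $Y$,
because $\ker\beta_i$ maps onto $U/Y$ for the other $i$. For $Y'\supsetneq Y$ we
have $a^{Y'}-a^Y>\lambda_1\dim(Y'/Y)$. So the numbers that induction provides
for $\scG$ all exceed $\lambda_1$. Hence $\operatorname{Ext}^1(\scG,\scF)=0$ for
large $k$, and then $\scE[m+ka]\cong\scF\oplus\scG$.
\end{proof}

We now return to $\scA$. For $X\in L_2$, let $e_1^X(m)\leq e_2^X(m)$ be the
exponents of $(\scA_X,m)$ on $V/X$. They are the numbers $e_j(m)$ for $U=V/X$
and $\bP^1=\bP(V/X)$. In this case Proposition \ref{prop:split} gives
$\lambda_1\lambda_2=q_X(a)$. Put
$$
b_2(m)=\sum_{X\in L_2}e_1^X(m)e_2^X(m),\qquad
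\Delta(m)=b_2(m)-\frac{\ell-1}{2\ell}|m|^2 .
$$
It follows that
\begin{equation}\label{eq:lead}
\lim_{k\to\infty}\frac{\Delta(m+ka)}{k^2}
=\sum_{X\in L_2}q_X(a)-\binom{\ell}{2}h^2 .
\end{equation}

Fix a very general complete flag in $\bP(V)$. It is transversal to all flats.
The countably many reflexive sheaves $\widetilde{D(\scA,m)}$ restrict to
reflexive sheaves on its members of positive dimension. Let $L\subset\Pi$ be its
line and, if $\ell\geq3$, its plane. The restriction of $\widetilde{D(\scA,m)}$
to $L$ is $\scE[m]$ for $U=V$, the forms $\alpha_H$ and the points
$z_H=L\cap H$. From now on $e_j(m)$ refers to this bundle.

The following criterion is known in substance; compare \cite{ef,yos-3}. We
include a proof.

\begin{lemma}\label{lem:crit}
We have $b_2(m)\geq\sum_{i<j}e_i(m)e_j(m)$, or equivalently
$$
\Delta(m)+\frac12\sum_j\Bigl(e_j(m)-\frac{|m|}{\ell}\Bigr)^2\geq0 .
$$
Equality holds if and only if $(\scA,m)$ is free. The exponents are then the
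$e_j(m)$.
\end{lemma}

\begin{proof}
This is trivial for $\ell=2$. For $\ell\geq3$ let $\scG$ be the vector bundle
obtained by restricting to $\Pi$. It is the kernel of
$V\otimes\scO_\Pi\to\bigoplus_H\scO_\Pi/(\alpha_H^{m(H)})$. The cokernel is
supported at the points $\Pi\cap\bP(X)$, $X\in L_2$, with lengths $l_X$, say.
Therefore
$$
c_2(\scG)=\sum_{X\in L_2}\Bigl(\sum_{\{H,H'\}\subset\scA_X}m(H)m(H')-l_X\Bigr).
$$
Applying this formula to the free multiarrangement $(\scA_X,m)$ shows that the
term of $X$ is $e_1^Xe_2^X$. So $c_2(\scG)=b_2(m)$.

Put $\scG_0=\bigoplus\scO_\Pi(-e_j(m))$. For large $d$, Riemann--Roch and the
restriction sequences to $L$ give
\begin{align*}
c_2(\scG)-c_2(\scG_0)&=h^0(\scG_0(d))-h^0(\scG(d))\\
&=\sum_{i\leq d}\dim\operatorname{coker}
\bigl(H^0(\scG(i))\to H^0(\scG|_L(i))\bigr).
\end{align*}
This is the inequality. If equality holds, the isomorphism
$\scG_0|_L\cong\scG|_L$ lifts to $\Pi$. The determinant of the lift is a nonzero
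constant, so $\scG$ splits. By \cite{ay-split}, a reflexive sheaf on $\bP^s$,
$s\geq3$, is a sum of line bundles as soon as its restriction to one hyperplane
is. Going up the flag, we find that $D(\scA,m)$ is free. The converse is clear.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:free}]
Apply Proposition \ref{prop:split} to $L$ and to every $X\in L_2$, and let $N$
be a common period. Fix a class $P$ modulo $N$. For almost all $k\in P$, the
numbers $e_j(m+ka)$ and $e_j^X(m+ka)$ are given by affine-linear functions of
$k$. So the difference of the two sides in Lemma \ref{lem:crit} is given by a
polynomial in $k$. If this polynomial is zero we are in case (1), and otherwise
in case (2).
\end{proof}

\section{Conclusions}
\label{sec:concl}

In this section $a$ takes positive values. Call $X\in L_2$ \textit{balanced} if
$2a(H)\leq a_X$ for all $H\supset X$. Suppose instead that $2a(H_0)>a_X$, and
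let $w$ span $H_0/X$. For $k>0$ consider
\begin{equation}\label{eq:unbal}
\Bigl(\prod_{H\in\scA_X\setminus\{H_0\}}\alpha_H^{ka(H)}\Bigr)\otimes w .
\end{equation}
This element of the rank two module $D(\scA_X,ka)$ has degree less than
$ka_X/2$, and it is not a multiple of an element of smaller degree. So it is the
lower member of a basis, and $e_1^X(ka)e_2^X(ka)=k^2q_X(a)$.

Call $k>0$ \textit{good} if $(\scA,ka)$ is free with all exponents $kh$, and
$e_1^X(ka)=e_2^X(ka)$ for every balanced $X$.

\begin{lemma}\label{lem:good}
If $a$ is critical, there is $N\geq1$ such that almost all multiples of $N$ are
good.
\end{lemma}

\begin{proof}
Apply Theorem \ref{thm:rec} (2), with $m=0$ and the open set $\scM^0$, to $L$
and to every balanced $X$. At $k=0$ all these bundles are trivial. Hence, for
some $N$ and almost all $k\in N\bN$, we have $e_j(ka)=kh$ for all $j$ and
$e_1^X(ka)=e_2^X(ka)$ for all balanced $X$. For such $k$,
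$$
b_2(ka)=k^2\sum_Xq_X(a)=\binom{\ell}{2}(kh)^2 ,
$$
and Lemma \ref{lem:crit} gives freeness.
\end{proof}

\begin{lemma}\label{lem:kz}
Let $k$ be good, and let $J$ be a matrix whose columns form a homogeneous basis
of $D(\scA,ka)$. Then
\begin{equation}\label{eq:kz}
J^{-1}dJ=\sum_{H\in\scA}B_H\frac{d\alpha_H}{\alpha_H},
\end{equation}
where $B_H$ is a constant matrix of rank one and trace $ka(H)$.
\end{lemma}

\begin{proof}
Put $\alpha=\alpha_H$ and $\nu=ka(H)$. Take a basis of $V$ consisting of a
vector $v$ with $\alpha(v)=1$ and a basis of $H$. Near a point of $H$ lying on
no other hyperplane,
\begin{equation}\label{eq:local}
J=\diag(\alpha^\nu,1,\ldots,1)\,G
\end{equation}
with $G$ regular and invertible. So $J^{-1}dJ$ has a logarithmic pole there,
with residue $B_H=G^{-1}\diag(\nu,0,\ldots,0)G|_H$. This is the matrix of the
operator $\alpha\partial_v$ on $D(\scA,ka)$ modulo $\alpha$. Its entries are
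rational functions on $H$, homogeneous of degree zero.

We claim that they are regular at a general point of each $X\in L_2$ contained
in $H$. Near such a point the module has a basis consisting of a basis of $X$
and a homogeneous basis $\theta_1,\theta_2$ for $(\scA_X,ka)$ on a complement of
$X$. We may take $v$ in this complement. The operator $\alpha\partial_v$ kills
$X$. By homogeneity it sends $\theta_j$ to
$\sum_ic_{ij}u^{e_j^X-e_i^X}\theta_i$ modulo $\alpha$, where $u$ is a coordinate
on $H/X$ and $c_{ij}\in\bC$. A pole can occur only if $e_1^X<e_2^X$ and
$c_{21}\neq0$. But $e_1^X<e_2^X$ means that $X$ is not balanced. Then $\theta_1$
is given by (\ref{eq:unbal}), and $c_{21}=0$. This proves the claim.

Thus $B_H$ is regular in codimension one on $H$. Having degree zero, it is
constant. The difference of the two sides of (\ref{eq:kz}) now has polynomial
coefficients that are homogeneous of degree $-1$, so it vanishes.
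\end{proof}

The next lemma takes the place of the isomorphisms in \cite{ay}. It shows that
all the modules $D^p(\scA,m+ka)$ depend algebraically on the residues alone.

\begin{lemma}\label{lem:twist}
Fix $m$. Let $\mathcal B$ be the variety of tuples $B=(B_H)$ of
$\ell\times\ell$ matrices of rank one with $\tr B_H\notin\{-1,\ldots,-m(H)\}$.
There are graded modules $M^p(B)$, $B\in\mathcal B$, with the following
properties.
\begin{itemize}
\item[(1)] The graded Betti numbers of $M^p(B)$ are constant on the parts of a
finite partition of $\mathcal B$ into constructible sets stable under
conjugation.
\item[(2)] If $k>0$ and $D(\scA,ka)$ has a basis $J$ of degree $kh$ satisfying
(\ref{eq:kz}) with constant $B_H$, then $D^p(\scA,m+ka)(pkh)\cong M^p(B)$.
\end{itemize}
\end{lemma}

\begin{proof}
For each $H$ fix linear coordinates $(\alpha,y)$ on $V$ with $\alpha=\alpha_H$.
Put $\partial=\partial/\partial\alpha$, $\nu=\tr B_H$ and
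$g=\prod_{K\neq H}\alpha_K(0,y)$. Expand
$$
\alpha\sum_{K\in\scA}B_K\frac{\partial\alpha_K}{\alpha_K}
=B_H+\sum_{j\geq1}C_j(y)\alpha^j .
$$
The matrix $C_j$ is linear in $B$ and homogeneous of degree $-j$ in $y$, and
$g^jC_j$ is polynomial. Define matrices $\Phi_j$ by $\Phi_0=B_H$ and
\begin{equation}\label{eq:recur}
\Phi_j(\nu+j-B_H)=\sum_{i=1}^j\Phi_{j-i}C_i\qquad(1\leq j<m(H)).
\end{equation}
This is possible since $\det(\nu+j-B_H)=j(\nu+j)^{\ell-1}$. The matrix
$\Phi_H=g^{m(H)}\sum_{j<m(H)}\Phi_j\alpha^j$ is homogeneous and polynomial, and
its coefficients are regular functions on $\mathcal B$. Let $M^p(B)$ consist of
those $\delta\in S\otimes\bigwedge^p\bC^\ell$ for which $\alpha_H^{m(H)}$
divides $\iota_\varphi\delta$, for every $H$ and every row $\varphi$ of
$\Phi_H$.

(1) The module $M^p(B)$ is the kernel of a homogeneous map between two fixed
finitely generated $S$-modules, and the map depends regularly on $B$. Consider
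an irreducible subvariety of $\mathcal B$. By generic freeness, the cokernel is
flat over a dense affine open subset. There the kernel, and a graded free
resolution of it, commute with specialization. The Betti numbers are then
determined by the ranks of finitely many matrices of regular functions.
Noetherian induction gives constructibility. Conjugating $B$ only changes the
basis of $\bC^\ell$.

(2) By (\ref{eq:local}) we have $B\in\mathcal B$ and $\nu=ka(H)$. The same
formula shows that $\bigwedge^pJ:S\otimes\bigwedge^p\bC^\ell\to D^p(\scA,ka)$ is
bijective in codimension one. Both modules are reflexive, so it is an
isomorphism, and it raises degrees by $pkh$.

Let $\phi$ be the row vector obtained by applying the form $\alpha_H$ to the
columns of $J$. Then
$\iota_{\alpha}(\bigwedge^pJ)\delta=(\bigwedge^{p-1}J)\iota_\phi\delta$, and
$\iota_\phi\delta$ lies in $\bigwedge^{p-1}\ker\phi$. At the generic point of
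$H$, the matrix $J$ maps $\ker\phi$ isomorphically onto the direct summand
$\scO\otimes H$, by (\ref{eq:local}). Hence $(\bigwedge^pJ)\delta$ lies in
$D^p(\scA,m+ka)$ exactly when $\alpha^{\nu+m(H)}$ divides $\iota_\phi\delta$ for
every $H$.

Write $\phi=\alpha^\nu\sum_j\phi_j(y)\alpha^j$, where $\phi_0\neq0$. Equation
(\ref{eq:kz}) gives $\phi_0B_H=\nu\phi_0$, and shows that the $\phi_j$ satisfy
the recursion (\ref{eq:recur}). The rows of $B_H$ are therefore
$\bC(y)$-multiples of $\phi_0$, not all zero. Since the recursion is
$\bC(y)$-linear, the rows of $\Phi_H$ are, modulo $\alpha^{m(H)}$, multiples of
$\alpha^{-\nu}\phi$ by elements of $\bC(y)$ that are not all zero. Finally,
$S/(\alpha^{m(H)})$ is torsion-free over $\bC[y]$. So the condition on $\delta$
is the one that defines $M^p(B)$.
\end{proof}

\begin{proof}[Proof of the equivalence of (1), (2) and (3) in Theorem
\ref{thm:shift}]
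Assume (1). Lemma \ref{lem:good} gives (2). Choose $N$ satisfying both that
lemma and Theorem \ref{thm:rec} for $L$ and the ray $ka$. This choice does not
involve $m$. For good $k\in N\bN$, the basis $J$ trivializes $\scE_k$, and the
residues of $\scE_k$ in this frame are the matrices $B_H$ of Lemma \ref{lem:kz}.
By Lemmas \ref{lem:twist} and \ref{lem:top} (4), the Betti numbers of
$D^p(\scA,m+ka)(pkh)$ are determined by the position of $\scE_k$ in a finite
constructible partition of $\scM$. By Theorem \ref{thm:rec} (1) they are the
same for almost all $k\in N\bN$. Applying this to $m+ja$ for $0\leq j<N$
proves (3).

Conversely, assume (2) or (3). Then infinitely many of the modules
$D(\scA,ka)(kh)$ have the same graded Betti numbers. For these $k$ the module
$D(\scA,ka)$ is generated in degrees at most $kh+c$, with $c$ fixed, so
$e_\ell(ka)\leq kh+c$. In Proposition \ref{prop:split} all $\lambda_j$ therefore
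equal $h$, which says that $a$ is semistable. For $\ell\geq3$, the number
$\Delta(ka)$ is the invariant $c_2-\frac{\ell-1}{2\ell}c_1^2$ of the associated
sheaf, which is unchanged by twisting. For $\ell=2$ it is $-(e_2-e_1)^2/4$. In
both cases it is constant on our infinite set. By (\ref{eq:lead}), $a$ is
critical.
\end{proof}

Theorem \ref{thm:rec} (2) also lets a single free multiplicity produce
infinitely many. For Coxeter arrangements, results of this kind were obtained in
\cite{yos,ay}.

\begin{corollary}
Let $a$ be critical, and let $(\scA,m)$ be free with exponents
$(e_1,\ldots,e_\ell)$. Suppose that every $X\in L_2$ with $|\scA_X|\geq3$ is
balanced and satisfies $e_2^X(m)-e_1^X(m)\leq1$. Then there is $N\geq1$ such
that $(\scA,m+ka)$ is free with exponents $(e_1+kh,\ldots,e_\ell+kh)$ for almost
all multiples $k$ of $N$.
\end{corollary}

\begin{proof}
Take $N$ sufficiently divisible. The following statements hold for almost all
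$k\in N\bN$. By Theorem \ref{thm:rec} (2) and parity, the difference
$e_2^X-e_1^X$ is the same for $m+ka$ as for $m$ whenever $|\scA_X|\geq3$. So
$\Delta(m+ka)$ is given by a polynomial in $k$ with constant term $\Delta(m)$.
By Theorem \ref{thm:shift} (3) this polynomial is constant.

Put $f_j=e_j(m+ka)-kh$. Theorem \ref{thm:rec} (2) gives
$h^0(\scE_k(i))\leq h^0(\scE_0(i))$ for all $i$; by Lemma \ref{lem:bounded} only
finitely many $i$ matter. Summing over $i$ gives $\sum f_j^2\leq\sum e_j^2$,
with equality only if the two multisets coincide. Since
$\Delta(m+ka)=\Delta(m)$, Lemma \ref{lem:crit} gives the reverse inequality.
Thus equality holds, and the same lemma gives freeness.
\end{proof}

\section{Characteristic polynomials}
\label{sec:char}

Let $H(M,q)$ denote the Hilbert series of $M$. We use two results of \cite{atw}.
First,
$$
\psi(m;t,q)=\sum_{p=0}^\ell H(D^p(\scA,m),q)\,(t(q-1)-1)^p
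$$
is a polynomial, and one defines $\chi((\scA,m),t)=(-1)^\ell\psi(m;t,1)$.
Second, the local-global formula gives
$$
\chi((\scA,m),t)=t^\ell-|m|t^{\ell-1}+b_2(m)t^{\ell-2}-\cdots .
$$

\begin{proof}[End of the proof of Theorem \ref{thm:shift}]
We argue first as in \cite[\S5]{ay}. Suppose that
$H(D^p(\scA,m'),q)=q^{pc}H(D^p(\scA,m),q)$ for all $p$. Then
$$
\psi(m';t,q)=\psi\Bigl(m;\,q^ct-\frac{q^c-1}{q-1},\,q\Bigr),
$$
and so $\chi((\scA,m'),t)=\chi((\scA,m),t-c)$. Hence (1) and (3) imply (4).

Conversely, assume (4). The number $\Delta$ is formed from the coefficients of
$\chi$ and is unchanged by translating $t$. So $\Delta((k+N)a)=\Delta(ka)$ for
almost all $k$, and this persists when $N$ is replaced by a multiple. By
Proposition \ref{prop:split} we may assume that $\Delta(ka)$ is given by a
polynomial for almost all $k\in N\bN$. That polynomial must be constant. By
(\ref{eq:lead}), $a$ is critical.
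\end{proof}

For a reflection group, symmetry confines the residues to finitely many
one-parameter families. This makes the exceptional set finite.

\begin{theorem}\label{thm:refl}
Let $\scA$ be the arrangement of a finite irreducible complex reflection group
$W$, and let $a:\scA\to\bZ_{>0}$ be $W$-invariant. Then $a$ is critical, and
conditions (3) and (4) of Theorem \ref{thm:shift} hold for all but finitely
many $k$. If $W$ is a Coxeter group and $a=2$, one may take $N=1$.
\end{theorem}

\begin{proof}
Choose an invariant Hermitian form. Let $\pi_H$ be the orthogonal projection
onto $H^\perp$, and put $T_X=\sum_{H\supset X}a(H)\pi_H$. By Schur's lemma
$T_{\{0\}}=h\cdot\mathrm{id}$. So $0\leq T_X\leq h\cdot\mathrm{id}$, and taking
traces on $X^\perp$ shows that $a$ is semistable.

Let $X\in L_2$. If the pointwise stabilizer of $X$ is irreducible on $X^\perp$,
then $T_X$ is the scalar $a_X/2$ there, and $X$ is balanced. Otherwise $\scA_X$
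consists of two orthogonal hyperplanes. In both cases $q_X(a)$ is the second
elementary symmetric function of the eigenvalues of $T_X$, namely
$$
q_X(a)=\sum_{\{H,H'\}\subset\scA_X}a(H)a(H')(1-\tr\pi_H\pi_{H'}).
$$
The sum over $X$ is the same symmetric function for $T_{\{0\}}$, which is
$\binom{\ell}{2}h^2$. Thus $a$ is critical.

Let $k$ be good and divisible by $|W|$. The group $W$ acts on the
$\ell$-dimensional space $R_k=D(\scA,ka)_{kh}$. Let $s$ be a reflection with
mirror $H$, let $v$ span $H^\perp$, and identify $R_k$ with the fiber of
$D(\scA,ka)$ at a general point of $H$. This fiber is spanned by $H$ and
$\alpha_H^{ka(H)}v$. The reflection $s$ fixes $H$ and multiplies the last vector
by $\det s\neq1$. So $B_H$ is $ka(H)$ times the projection of $R_k$ onto the
nontrivial eigenspace of $s$, along the fixed space. The tuple $B/k$ is
therefore determined, up to conjugation, by the representation $R_k$.

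There are finitely many representations of dimension $\ell$. Hence there is a
form $\Gamma=\sum B_H^0\,d\alpha_H/\alpha_H$, with $B_H^0$ of rank one and trace
$a(H)$, such that the set
$$
K=\{k>0\mid D(\scA,ka)\mbox{ has a basis }J_k\mbox{ of degree }kh
\mbox{ with }dJ_k=kJ_k\Gamma\}
$$
has positive upper density. Choose $N$ such that $k$ and $k+N$ both lie in $K$
for infinitely many $k$.

Consider those $\kappa\in\bC$ for which there is a polynomial matrix $G$,
homogeneous of degree $Nh$, with
$$
\det G\neq0,\qquad dG+\kappa\Gamma G=(\kappa+N)G\Gamma .
$$
They form a constructible subset of $\bC$. It is infinite, as
$G=J_k^{-1}J_{k+N}$ shows, so its complement is finite. For large $k\in K$ take
such a $G$ with $\kappa=k$, and put $J'=J_kG$. Then $dJ'=(k+N)J'\Gamma$. Applying
$\alpha_H$ to the columns of $J'$ gives a nonzero row that vanishes on $H$. By
the differential equation, its order of vanishing is an eigenvalue of
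$(k+N)B_H^0$, and hence equals $(k+N)a(H)$. So the columns of $J'$ lie in
$D(\scA,(k+N)a)$. They are independent and their degrees add up to $(k+N)|a|$,
so they form a basis by the Saito--Ziegler criterion \cite{zie}. Thus $k+N\in K$,
and $K$ contains a progression $k_0+N\bN$.

By Lemma \ref{lem:twist} (1), the Betti numbers of $M^p(\kappa B^0)$ are the
same for all but finitely many $\kappa$. Now apply Lemma \ref{lem:twist} (2) to
$k\in k_0+N\bN$ and to the multiplicities $m+ja$, $0\leq j<N$. This gives (3),
and hence (4), with finitely many exceptions.

Finally let $W$ be a Coxeter group and $a=2$. Every $k>0$ is good, by \cite{ter}
applied to $W$ and to its parabolic subgroups of rank two. By \cite{yos}, the
partial derivatives of one $W$-invariant vector field form a basis of $R_k$. So
$R_k\cong V$ for all $k$. The above description of $B_H$ holds for every $k$,
because $\alpha_H^{2k}$ is fixed by $s$. Hence $K=\bZ_{>0}$, and we may take
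$N=1$.
\end{proof}

\begin{example}
Let $\scA$ be defined by $xyz(x+y+z)(x+y)(x+z)(y+z)$. It is not a reflection
arrangement. Give the first four factors the weight $a=3$ and the last three the
weight $a=2$, so that $h=6$. There are six triple flats, each with $a_X=8$ and
$q_X=16$, and three double flats, each with $a_X=4$ and $q_X=4$. Since
$6\cdot16+3\cdot4=3\cdot6^2$, the multiplicity $a$ is critical. Hence there is
$N$ such that, for every $m$ and almost all $k$,
$$
\chi((\scA,m+(k+N)a),t)=\chi((\scA,m+ka),t-6N).
$$
\end{example}

\begin{example}\label{ex:period}
Let $\tau\neq0,1$ and $k\geq1$. The multiarrangement
$$
x^ky^kz^k(x-\tau y)(y-z)(z-x)
$$
is free exactly when $\tau^{k-1}\neq1$ (\cite{dw}). Taking for $\tau$ a root of
unity shows that the period in Theorem \ref{thm:free} cannot be bounded in terms
of the intersection lattice. A period is needed in Theorem \ref{thm:shift} as
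well. For type $A_3$ and $a=1$ we have $h=2$, and by \cite{ter} the exponents of
$(\scA,k)$ alternate between $(2k,2k,2k)$ and $(2k-1,2k,2k+1)$.
\end{example}

Our argument gives no bound for $N$, and outside Theorem \ref{thm:refl} it shows
only that the exceptional $k$ have density zero. By analogy with the
Skolem--Mahler--Lech theorem we expect the following.

\begin{conjecture}
In Theorems \ref{thm:free} and \ref{thm:shift}, ``almost all'' can be replaced
by ``all but finitely many''.
\end{conjecture}

\end{document}
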